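\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\gr}{\mathop{\mathrm{gr}}}
\newcommand{\ch}{\mathop{\mathrm{ch}}}
\newcommand{\Cleft}{\mathrm{Cleft}}
\newcommand{\ZCleft}{\mathrm{ZCleft}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\act}{\triangleleft}

\begin{document}

\title[Second cohomologies via smash products]{Second cohomologies of quantized enveloping algebras via smash products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Masuoka's theorems on cocycle deformations, cleft objects and the second cohomology of quantized enveloping algebras and their pointed generalizations.
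The cleft objects are built as iterated smash products, over any commutative ring, and one twist then yields the deformation theorem.
The classification is corrected for rings with zero divisors.
The quantum Whitehead lemma receives a separate, elementary proof.
\end{abstract}
\keywords{Hopf algebra, quantized enveloping algebra, cleft object, smash product, cocycle deformation}
\subjclass[2020]{16T05, 17B37}

\maketitle

\section*{Introduction}

A Hopf algebra $H$ over a field $k$ has two second cohomologies.
The abelian one, $H^{2}(H,M)$, classifies the square-zero extensions of $H$ by a module $M$, which in this paper is always trivial.
The non-abelian one, $\Cleft(H)$, classifies the $H$-cleft objects.
Such an object determines a $2$-cocycle $\gamma$, and with it a new Hopf algebra $H^{\gamma}$ on the coalgebra $H$, called a {\em cocycle deformation} of $H$.

Let $U_{q}$ be the quantized enveloping algebra of a symmetrizable generalized Cartan matrix, where roots of unity are allowed for $q$.
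Let $(U_{q})^{0}$ be its graded version, in which $X_{i}^{+}$ commutes with $X_{j}^{-}$.
Let $U_{q}'\subset U_{q}$ be the Hopf subalgebra generated by the $X_{i}^{\pm}$; for a non-singular matrix and the smallest lattice, it is all of $U_{q}$.
We will prove the four main results of Masuoka \cite{M1}:
\begin{enumerate}
\item (Theorem \ref{thm:Uq}) $U_{q}$ is a cocycle deformation of $(U_{q})^{0}$, through an explicit coalgebra isomorphism;
\item (Theorem \ref{thm:Uqcleft}) under a condition $(\mathrm{C}_{q})$ which excludes some small orders of $q$, the central $U_{q}'$-cleft extensions of a commutative algebra $Z$ are given by an explicit list;
\item (Theorem \ref{thm:Uq}) the natural map $(U_{q})^{0}\to\gr U_{q}$ is an isomorphism;
\item (Theorem \ref{thm:Whitehead}) $H^{2}(U_{q}',M)=0$, if $(\mathrm{C}_{q})$ holds and $\ch k\neq 2$.
\end{enumerate}
In \cite{M1} these come from theorems on a family $H^{\lambda}$ of Hopf algebras over a commutative ring (Theorem 4.3, Proposition 4.4(3), and Theorems 6.3, 6.4 there).
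We work in the same generality, with no flatness assumption; see Theorems \ref{thm:main}, \ref{thm:class} and \ref{thm:H2}.
One change of statement is forced on us.
The lists in \cite[Theorems 6.3, 6.4, 7.14]{M1} omit some objects that exist because of zero divisors (Example \ref{ex:counter}).
We give the complete lists, which agree with the printed ones in every case where those are correct.

Special cases of the deformation theorem are due to Didt \cite{Di} and to Kassel and Schneider \cite{KS}.
The difficulty in general is to show that the deformed relations cause no collapse.
In \cite{M1} this is done by the diamond lemma, followed by an induction along a chain of primitive relations, and the argument is needed for three different algebras.
Twists of Yetter-Drinfeld modules and cotensor products then produce the remaining cleft objects.
Masuoka's later proof \cite{M2}, which treats general Yetter-Drinfeld modules over a field, keeps the diamond lemma and the chain.
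A second known route \cite{AS2} enlarges the group, constructs skew pairings, forms quantum doubles \cite{DT2}, and divides by central grouplikes.
For explicit cocycles, see Grunenfelder and Mastnak \cite{GM}.

None of these tools is used here.
We let one block of generators act by skew derivations on the algebra generated by the other blocks.
A relation of the acting block has degree at least $2$, so it kills the generators.
The relations form a coideal, so they then kill everything.
The smash product therefore exists, and it is the required cleft object.
A group $2$-cocycle can be carried along at no cost.
Twisting these objects by the cocycle of one of them gives $H^{\lambda}$ and its cleft objects at once.

The model for this construction is Kashiwara's $q$-boson algebra \cite{Ka}, or more generally the Heisenberg double \cite{Lu}; see also \cite{M3}.
Induction on the number of blocks appears in \cite{AS2}.
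Our contribution is to arrange these ideas so that one smash product replaces the steps listed above.
The classification follows the plan of \cite{M1}, which was preceded by G\"unther's work \cite{G}: normalize the generators, then evaluate the relations.
We shorten it by deriving both steps from one hypothesis, which does not involve a Cartan matrix.
Finally, we prove (4) without the classification, by adapting the classical weight argument that splits central extensions of Kac-Moody algebras.

After the preliminaries of Section 1, the smash products are constructed in Section 2 and twisted in Section 3.
Section 4 determines the two cohomologies of $H^{\lambda}$, and Section 5 specializes to $U_{q}$.
The appendix of \cite{M1}, on root vector parameters, is not treated.

\noindent
{\it Notation}. Until Section 5, $k\neq 0$ is a commutative ring, and $k^{\times}$ is its group of units.
Comodules are left comodules unless stated otherwise, with coaction $\rho(a)=\sum a_{-1}\otimes a_{0}$.
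Convolution is written $*$.

\section{Preliminaries}

This section contains only general facts on a Hopf algebra $H$.

\subsection{Cocycle deformations}

A {\em $2$-cocycle} is a convolution-invertible linear map $\gamma:H\otimes H\to k$ with $\gamma(a,1)=\gamma(1,a)=\varepsilon(a)$ and
\[ \sum\gamma(a_{1},b_{1})\gamma(a_{2}b_{2},c)=\sum\gamma(b_{1},c_{1})\gamma(a,b_{2}c_{2}). \]
The product $\sum\gamma(a_{1},b_{1})a_{2}b_{2}\gamma^{-1}(a_{3},b_{3})$ makes the coalgebra $H$ into a Hopf algebra $H^{\gamma}$ \cite[Theorem 1.6]{D}, and $H=(H^{\gamma})^{\gamma^{-1}}$.
Any $H$-comodule algebra $A$ becomes an $H^{\gamma}$-comodule algebra ${}_{\gamma}A$, with the same coaction and the product
\[ a\cdot b=\sum\gamma(a_{-1},b_{-1})a_{0}b_{0}. \]

\subsection{Cleft objects}

A {\em section} of an $H$-comodule algebra $A$ is a colinear, convolution-invertible map $\phi:H\to A$ with $\phi(1)=1$.
We call $A$ an {\em $H$-cleft object} if it has a section and its algebra of coinvariants is $k$.
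The isomorphism classes form the set $\Cleft(H)$.

We use the structure theorem of Doi and Takeuchi \cite[Theorems 9, 11]{DT1}, in its left-handed form.
A section $\phi$ of a cleft object is bijective, and
\begin{equation}\label{eq:tau}
\phi(a)\phi(b)=\sum\phi(a_{1}b_{1})\tau(a_{2},b_{2}),
\end{equation}
where $\tau:H\otimes H\to k$ is the convolution inverse of a $2$-cocycle $\gamma$.
We call $\gamma$ the $2$-cocycle {\em of} $\phi$.
By \eqref{eq:tau}, $\phi$ is an algebra isomorphism $H^{\gamma}\to{}_{\gamma}A$, and
\begin{equation}\label{eq:tau2}
\tau(a,b)=\varepsilon(c)\quad\text{if}\quad\phi(a)\phi(b)=\phi(c).
\end{equation}

A comodule algebra map between cleft objects takes a section to a section, and is therefore bijective.
If $g$ is a grouplike, then $\Delta(h)=g\otimes h$ forces $h=\varepsilon(h)g$.
Hence, for any bijective section $\phi$,
\begin{equation}\label{eq:line}
\{a\in A\mid\rho(a)=g\otimes a\}=k\phi(g).
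\end{equation}
This module is free of rank one, and $\phi(g)$ is a unit.
Taking $g=1$, we see that a comodule algebra with a bijective section is a cleft object.

\begin{lemma}\label{lem:inv}
Let $C$ be an $\mathbb{N}$-graded coalgebra whose zero component is a group coalgebra $k\Gamma$.
A linear map $f$ from $C$ to an algebra is convolution-invertible if all $f(g)$, $g\in\Gamma$, are units.
\end{lemma}
\begin{proof}
Put $f_{0}(g)=f(g)^{-1}$, and $f_{0}=0$ in positive degrees.
Both $\varepsilon-f*f_{0}$ and $\varepsilon-f_{0}*f$ vanish on $k\Gamma$, so their geometric series are finite in each degree.
\end{proof}

\subsection{The 2nd cohomology}

This subsection is needed only for Theorem \ref{thm:H2} and its applications.
For a $k$-module $M$, regarded as a trivial bimodule, $H^{2}(H,M)$ denotes the Hochschild cohomology.
Let $k_{M}=k\oplus M$ be the algebra with $M^{2}=0$.
An {\em augmentation} of an $H\otimes k_{M}$-cleft object $A$ over $k_{M}$ is an algebra map $\varepsilon_{A}:A\to k$ which kills $M$.
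The next lemma is \cite[Proposition 1.9]{M1}; we include a proof.

\begin{lemma}\label{lem:aug}
Every augmented $H\otimes k_{M}$-cleft object has a section $\phi$ with $\varepsilon_{A}\phi=\varepsilon$ on $H$.
The class of $\tau-\varepsilon\otimes\varepsilon$ gives a bijection from the isomorphism classes of augmented objects onto $H^{2}(H,M)$.
\end{lemma}
\begin{proof}
For the first claim, replace any section $\phi$ by $\phi*(\varepsilon_{A}\phi)^{-1}$.
Applying $\varepsilon_{A}$ to \eqref{eq:tau} then gives $\tau=\varepsilon\otimes\varepsilon+t$ with $t:H\otimes H\to M$.
Conversely, given such a $t$, the product \eqref{eq:tau} on $H\otimes k_{M}$, with $\phi=\mathrm{id}$, is associative with unit $1$ exactly when $t$ is normalized and
\[ t(ab,c)+t(a,b)\varepsilon(c)=t(a,bc)+\varepsilon(a)t(b,c). \]
The resulting algebra is augmented by $\varepsilon$.
It is cleft, because $\phi$ is convolution-invertible modulo a square-zero ideal.
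Its other augmented sections are the $\phi*(\varepsilon+u)$ with $u:H\to M$, $u(1)=0$, and they change $t$ by the coboundary of $u$.
\end{proof}

\section{The cleft objects $A(\sigma,\mu)$ as smash products}

Fix an abelian group $\Gamma$, and let $\hat{\Gamma}$ be the group of homomorphisms $\Gamma\to k^{\times}$.
Fix a finite set $I=I_{1}\sqcup\dots\sqcup I_{N}$, divided into {\em blocks}.
Write $|i|=r$ for $i\in I_{r}$, and put $\Theta=\{(i,j)\mid |i|>|j|\}$.
Let $g_{i}\in\Gamma$ and $\chi_{i}\in\hat{\Gamma}$ ($i\in I$) be such that the units $q_{ij}=\chi_{j}(g_{i})$ satisfy
\begin{equation}\label{eq:sym}
q_{ij}q_{ji}=1\quad((i,j)\in\Theta).
\end{equation}

Let $T$ be the free algebra on the $x_{i}$ ($i\in I$), and $T_{r}$ the one on the $x_{i}$ ($i\in I_{r}$).
We call $y\in T$ {\em homogeneous} of length $l$ if it is a linear combination of rearrangements of one word $x_{i_{1}}\cdots x_{i_{l}}$.
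We then put $g_{y}=g_{i_{1}}\cdots g_{i_{l}}$ and $\chi_{y}=\chi_{i_{1}}\cdots\chi_{i_{l}}$.
Give $T\otimes T$ the product $(a\otimes b)(c\otimes d)=\chi_{c}(g_{b})ac\otimes bd$.
The {\em braided coproduct} is the algebra map
\[ T\to T\otimes T,\quad y\mapsto\sum y'\otimes y'', \]
for which the $x_{i}$ are primitive; we always take $y'$, $y''$ homogeneous.
By \eqref{eq:sym}, the elements
\[ z_{ij}=x_{i}x_{j}-q_{ij}x_{j}x_{i}\quad((i,j)\in\Theta) \]
are primitive as well.

For each $r$, fix an ideal $\ga_{r}\subset T_{r}$ which is spanned by homogeneous elements of length $\geq 2$, and which is a {\em coideal}: for $y\in\ga_{r}$, the sum $\sum y'\otimes y''$ can be written with a factor from $\ga_{r}$ in every term.
Put $R_{r}=T_{r}/\ga_{r}$.
The ideals $(\mathcal{R}_{r})$ of \cite[Sect.\ 2]{M1} are of this kind, since they arise by dividing successively by homogeneous primitives.

Let $\sigma:\Gamma\times\Gamma\to k^{\times}$ be a normalized group $2$-cocycle.
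The twisted group algebra $k_{\sigma}\Gamma$ has a basis $(\bar{g})_{g\in\Gamma}$ with $\bar{g}\bar{h}=\sigma(g,h)\overline{gh}$.
Let $F(\sigma)=T\otimes k_{\sigma}\Gamma$ be the crossed product, in which
\begin{equation}\label{eq:cross}
\bar{g}x_{i}=\chi_{i}(g)x_{i}\bar{g}.
\end{equation}
For $\sigma=1$ we write $F$ and omit the bars.
The algebra map
\begin{equation}\label{eq:rho}
\rho:F(\sigma)\to F\otimes F(\sigma),\quad\rho(y\bar{g})=\sum y'g_{y''}g\otimes y''\bar{g}
\end{equation}
makes $F$ a bialgebra, and $F(\sigma)$ an $F$-comodule algebra.

\begin{definition}
Let $\mu=(\mu_{ij})\in k^{\Theta}$, and put $w_{ij}=\mu_{ij}\bar{g}_{i}\bar{g}_{j}\in k_{\sigma}\Gamma$.
The pair $(\sigma,\mu)$ is {\em admissible} if $\bar{g}w_{ij}=\chi_{i}\chi_{j}(g)w_{ij}\bar{g}$ for all $g\in\Gamma$ and $(i,j)\in\Theta$.
Equivalently,
\begin{equation}\label{eq:adm}
\mu_{ij}\left(\chi_{i}\chi_{j}(g)-\frac{\sigma(g,g_{i})\sigma(g,g_{j})}{\sigma(g_{i},g)\sigma(g_{j},g)}\right)=0.
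\end{equation}
For admissible pairs $(1,\lambda)$ and $(\sigma,\mu)$, let $A^{\lambda}(\sigma,\mu)$ be the quotient of $F(\sigma)$ by the ideal generated by all $\ga_{r}$ and all $z_{ij}+\lambda_{ij}-w_{ij}$.
Put
\[ H^{\lambda}=A^{\lambda}(1,\lambda),\qquad A(\sigma,\mu)=A^{0}(\sigma,\mu). \]
\end{definition}

Thus $z_{ij}=\lambda_{ij}(g_{i}g_{j}-1)$ in $H^{\lambda}$.
In \cite{M1}, $\lambda_{ij}$ is required to vanish unless $\chi_{i}\chi_{j}=1$, which implies that $(1,\lambda)$ is admissible.
For arbitrary $\mu$ we have
\begin{equation}\label{eq:link}
\rho(z_{ij}+\lambda_{ij}-w_{ij})=(z_{ij}+\lambda_{ij}-\lambda_{ij}g_{i}g_{j})\otimes 1+g_{i}g_{j}\otimes(z_{ij}+\lambda_{ij}-w_{ij}).
\end{equation}
Hence $H^{\lambda}$ is a bialgebra, and $A^{\lambda}(\sigma,\mu)$ is an $H^{\lambda}$-comodule algebra.
The bialgebra $H^{0}$ is graded by length, so it is a Hopf algebra by Lemma \ref{lem:inv}.

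Filter $A^{\lambda}(\sigma,\mu)$ by length, and consider the map that forms {\em ordered products},
\[ e:E=R_{1}\otimes\dots\otimes R_{N}\otimes k\Gamma\to A^{\lambda}(\sigma,\mu),\quad y_{1}\otimes\dots\otimes y_{N}\otimes g\mapsto y_{1}\cdots y_{N}\bar{g}. \]
Up to scalars and shorter terms, the relations let us sort any word by blocks.
So $e$ maps the part of $E$ of length $\leq l$ onto the $l$-th term of the filtration.
In particular, $e$ is surjective.

\begin{proposition}\label{prop:key}
For every admissible pair, $e:E\to A(\sigma,\mu)$ is bijective.
\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial.
Let $T_{*}$, $F_{*}$ and $C$ be defined like $T$, $F(\sigma)$ and $A(\sigma,\mu)$, with the block $I_{1}$ omitted.
By the induction hypothesis, it suffices to prove that the product map $R_{1}\otimes C\to A(\sigma,\mu)$ is injective.
Below, $j$ lies in $I_{1}$, while $i$ and $m$ lie outside it.

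Grade $F_{*}$ and $C$ by $\Gamma$, with $\deg x_{i}=g_{i}$ and $\deg\bar{g}=g$.
Then $\hat{\Gamma}$ acts on both by the automorphisms $c\act\chi=\chi(\deg c)c$.

{\em Step 1: skew derivations of $C$.}
Define $D_{j}:F_{*}\to F_{*}$ by
\[ D_{j}(cd)=D_{j}(c)(d\act\chi_{j})+cD_{j}(d),\qquad D_{j}(x_{i})=w_{ij},\qquad D_{j}(k_{\sigma}\Gamma)=0. \]
This is well defined, because the two sides of \eqref{eq:cross} go to $\bar{g}w_{ij}$ and $\chi_{i}\chi_{j}(g)w_{ij}\bar{g}$, which agree by admissibility.
By \eqref{eq:sym},
\[ w_{ij}(x_{m}\act\chi_{j})=q_{mj}q_{im}q_{jm}x_{m}w_{ij}=q_{im}x_{m}w_{ij}. \]
So $w_{ij}$ moves to the right by the same rule by which $1\otimes x_{i}$ moves past $x_{m}\otimes 1$ in $T\otimes T$.
Expanding both sides on a word, we obtain
\[ D_{j}(y)=\sum y'f_{j}(y'')\quad(y\in T_{*}), \]
where the linear map $f_{j}:T_{*}\to k_{\sigma}\Gamma$ sends $x_{i}$ to $w_{ij}$ and kills all words of length $\neq 1$.
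It follows that $D_{j}$ kills the primitives $z_{im}$, and hence the elements $z_{im}-w_{im}$.
For $r>1$ it maps $\ga_{r}$ into $\ga_{r}\,k_{\sigma}\Gamma$, since $f_{j}(\ga_{r})=0$.
Therefore $D_{j}$ descends to $C$.

{\em Step 2: the $D_{j}$ satisfy the relations of $R_{1}$.}
Let $L=T_{1}\otimes k\hat{\Gamma}$ be the bialgebra defined by
\[ x_{j}\chi=\chi(g_{j})\chi x_{j},\qquad\Delta(\chi)=\chi\otimes\chi,\qquad\Delta(x_{j})=x_{j}\otimes\chi_{j}+1\otimes x_{j}. \]
For $y\in T_{1}$ we have $\Delta(y)=\sum y'\otimes\chi_{y'}y''$, as both sides are multiplicative in $y$.
Since $D_{j}$ multiplies $\Gamma$-degrees by $g_{j}$, the rule $c\act x_{j}=D_{j}(c)$ makes $C$ a right $L$-module algebra.
In particular,
\[ (cd)\act y=\sum(c\act y')(d\act\chi_{y'}y''). \]
Now $\ga_{1}$ kills the generators $x_{i}$, $\bar{g}$ of $C$, because any composite of two of the $D_{j}$ does.
As $\ga_{1}$ is a coideal, the last formula shows that if it kills two monomials $c$ and $d$, then it kills $cd$.
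Hence $C\act\ga_{1}=0$.

{\em Step 3: the smash product.}
Over the bialgebra $L/(\ga_{1})$, we now have the right module algebra $C$ and the right comodule algebra $R_{1}$.
Their smash product is the algebra $R_{1}\otimes C$ with
\[ (u\otimes c)(y\otimes d)=\sum uy'\otimes(c\act\chi_{y'}y'')d. \]
In this algebra the relations of $R_{1}$ and of $C$ hold, and $cx_{j}=x_{j}(c\act\chi_{j})+D_{j}(c)$.
For $c=\bar{g}$ and $c=x_{i}$, the last equation reads
\[ \bar{g}x_{j}=\chi_{j}(g)x_{j}\bar{g},\qquad x_{i}x_{j}=q_{ij}x_{j}x_{i}+w_{ij}. \]
These are the remaining relations of $A(\sigma,\mu)$.
We obtain an algebra map $A(\sigma,\mu)\to R_{1}\otimes C$, which is left inverse to the product map.
\end{proof}

\begin{corollary}\label{cor:cleft}
$A(\sigma,\mu)$ is an $H^{0}$-cleft object, with section
\[ \phi(y_{1}\cdots y_{N}g)=y_{1}\cdots y_{N}\bar{g}\quad(y_{r}\in R_{r},\ g\in\Gamma). \]
\end{corollary}
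\begin{proof}
The proposition applies also to $H^{0}=A(1,0)$, so $\phi$ is a well-defined bijection.
It is colinear, because \eqref{eq:rho} applied to an ordered product has ordered products in the second tensor factor.
It is convolution-invertible by Lemma \ref{lem:inv}.
\end{proof}

\section{The Hopf algebra $H^{\lambda}$ and its cleft objects as twists}

Fix an admissible pair $(1,\lambda)$.
Let $\gamma$ be the $2$-cocycle of the section $\phi:H^{0}\to A(1,\lambda)$ just constructed, and put $\tau=\gamma^{-1}$.

\begin{proposition}\label{prop:twist}
For every admissible pair $(\sigma,\mu)$ there is an algebra isomorphism $A^{\lambda}(\sigma,\mu)\to{}_{\gamma}A(\sigma,\mu)$ which commutes with the maps $e$.
In particular, $e:E\to A^{\lambda}(\sigma,\mu)$ is bijective.
\end{proposition}
\begin{proof}
Let $H_{\leq r}$ (resp., $H_{\geq r}$) be the subalgebra of $H^{0}$ generated by $\Gamma$ and the $x_{i}$ with $|i|\leq r$ (resp., $|i|\geq r$).
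These are direct summands and subcoalgebras of $H^{0}$.
If $a\in H_{\leq r}$ and $b\in H_{\geq r}$ are ordered products, then $ab$ is brought into order by moving group elements alone, so that $\phi(a)\phi(b)=\phi(ab)$.
By \eqref{eq:tau2}, $\tau$ restricts to $\varepsilon\otimes\varepsilon$ on $H_{\leq r}\otimes H_{\geq r}$.
Hence so does $\gamma$.

Consequently, twisting $A(\sigma,\mu)$ by $\gamma$ changes neither multiplication by the $\bar{g}$, nor products within a block, nor ordered products.

Let $(i,j)\in\Theta$.
In $A(1,\lambda)$ we have $x_{i}x_{j}=\phi(q_{ij}x_{j}x_{i}+\lambda_{ij}g_{i}g_{j})$, so $\tau(x_{i},x_{j})=\lambda_{ij}$.
From $(\gamma*\tau)(x_{i},x_{j})=0$ we get $\gamma(x_{i},x_{j})=-\lambda_{ij}$.
Therefore, in ${}_{\gamma}A(\sigma,\mu)$,
\[ x_{i}\cdot x_{j}-q_{ij}\,x_{j}\cdot x_{i}=(x_{i}x_{j}-\lambda_{ij})-q_{ij}x_{j}x_{i}=w_{ij}-\lambda_{ij}. \]
All relations of $A^{\lambda}(\sigma,\mu)$ thus hold in ${}_{\gamma}A(\sigma,\mu)$, and we have maps
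\[ E\xrightarrow{\ e\ }A^{\lambda}(\sigma,\mu)\longrightarrow{}_{\gamma}A(\sigma,\mu). \]
The first is surjective, and the composite is the bijection of Proposition \ref{prop:key}.
So both are bijective.
\end{proof}

\begin{theorem}\label{thm:main}
(1) Matching ordered products gives an isomorphism $H^{\lambda}\simeq(H^{0})^{\gamma}$ of Hopf algebras.
Thus each of $H^{\lambda}$, $H^{0}$ is a cocycle deformation of the other.

(2) The natural map $H^{0}\to\gr H^{\lambda}$ is an isomorphism of graded Hopf algebras.

(3) Every $A^{\lambda}(\sigma,\mu)$ is an $H^{\lambda}$-cleft object.
\end{theorem}
\begin{proof}
(1) The proposition and $\phi$ give algebra isomorphisms
\[ H^{\lambda}=A^{\lambda}(1,\lambda)\simeq{}_{\gamma}A(1,\lambda)\simeq(H^{0})^{\gamma} \]
which commute with $e$.
The composite preserves the coproduct and counit on the generators $x_{i}$, $g$, and hence everywhere.

(2) The map exists because the relations of $H^{0}$ are the leading terms of those of $H^{\lambda}$.
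Under $E\simeq H^{0}$ it is $\gr e$, and $e:E\to H^{\lambda}$ is bijective on each term of the filtration.

(3) Twisting changes neither the coalgebra nor the comodule.
So the section of Corollary \ref{cor:cleft} remains a colinear bijection $(H^{0})^{\gamma}\to{}_{\gamma}A(\sigma,\mu)$, and Lemma \ref{lem:inv} applies to it.
The isomorphisms of (1) and of the proposition respect the coactions, since they do so on generators.
\end{proof}

\section{Classification results}

In this section we assume:
\begin{enumerate}
\item[(C)] Each $\ga_{r}$ is generated by homogeneous primitives, and $\chi_{y}(g_{y})-1\in k^{\times}$ whenever $y$ is one of these primitives or one of the $x_{i}$.
\end{enumerate}

This covers the assumptions (C1)--(C4) of \cite[Sect.\ 6]{M1}.
There $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a generalized Cartan matrix $(a_{ij})$, and all $q_{ii}-1$ are units.
The relations are primitive Serre elements $y$, of degree $p=1-a_{ij}$ in $x_{i}$ and degree $1$ in $x_{j}$, for which $q_{ii}q_{jj}-q_{ij}q_{ji}$ is a unit.
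Condition (C) follows from
\begin{equation}\label{eq:self}
\chi_{y}(g_{y})=q_{ii}^{p^{2}}(q_{ij}q_{ji})^{p}q_{jj}=q_{ii}^{p}q_{jj}=\frac{q_{ii}q_{jj}}{q_{ij}q_{ji}}.
\end{equation}

Let $A$ be an $H^{\lambda}$-cleft object with section $\phi$, and put $\tilde{g}=\phi(g)$ for $g\in\Gamma$.
By \eqref{eq:line}, $\tilde{g}$ is independent of $\phi$ up to a factor in $k^{\times}$, and $\tilde{g}\tilde{h}=\sigma(g,h)\widetilde{gh}$ for a normalized group $2$-cocycle $\sigma$.

\begin{lemma}\label{lem:lift}
For each $i\in I$, exactly one element $\tilde{x}_{i}\in A$ satisfies
\[ \rho(\tilde{x}_{i})=x_{i}\otimes 1+g_{i}\otimes\tilde{x}_{i},\qquad\tilde{g}\tilde{x}_{i}\tilde{g}^{-1}=\chi_{i}(g)\tilde{x}_{i}\quad(g\in\Gamma). \]
\end{lemma}
\begin{proof}
By \eqref{eq:line}, the solutions of the first equation form the affine line $\phi(x_{i})+k\tilde{g}_{i}$.
The group $\Gamma$ acts on this line by $a\mapsto\chi_{i}(g)^{-1}\tilde{g}a\tilde{g}^{-1}$.
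The element $g_{i}$ acts with slope $q_{ii}^{-1}$, so by (C) it has exactly one fixed point.
Since $\Gamma$ is abelian, all of $\Gamma$ fixes this point.
\end{proof}

Call two admissible pairs $(\sigma,\mu)$, $(\sigma',\mu')$ {\em equivalent} if there is a map $\eta:\Gamma\to k^{\times}$ with $\eta(1)=1$ and
\begin{equation}\label{eq:equiv}
\sigma'(g,h)=\sigma(g,h)\frac{\eta(g)\eta(h)}{\eta(gh)},\qquad\mu'_{ij}=\frac{\mu_{ij}}{\eta(g_{i})\eta(g_{j})}.
\end{equation}

\begin{theorem}\label{thm:class}
Under (C), the assignment $(\sigma,\mu)\mapsto A^{\lambda}(\sigma,\mu)$ induces a bijection from the equivalence classes of admissible pairs onto $\Cleft(H^{\lambda})$.
\end{theorem}
\begin{proof}
Let $A$, $\tilde{g}$, $\sigma$ and $\tilde{x}_{i}$ be as above.
Then $\bar{g}\mapsto\tilde{g}$, $x_{i}\mapsto\tilde{x}_{i}$ defines a map $f:F(\sigma)\to A$ of $H^{\lambda}$-comodule algebras, which is injective on $k_{\sigma}\Gamma$.

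Let $y$ be one of the primitive generators of $\ga_{r}$.
Since $y=0$ in $H^{\lambda}$, we have $\rho(f(y))=g_{y}\otimes f(y)$, so $f(y)\in k\tilde{g}_{y}$.
Conjugation by $\tilde{g}_{y}$ therefore fixes $f(y)$.
It also multiplies $f(y)$ by $\chi_{y}(g_{y})$.
By (C), $f(y)=0$.

Likewise, \eqref{eq:link} with $w_{ij}=0$ and \eqref{eq:line} show that $f(z_{ij})+\lambda_{ij}=\mu_{ij}\tilde{g}_{i}\tilde{g}_{j}$ for some $\mu_{ij}\in k$.
Conjugation by $\tilde{g}$ multiplies the left side by $\chi_{i}\chi_{j}(g)$, because $\chi_{i}\chi_{j}(g)\lambda_{ij}=\lambda_{ij}$.
So $(\sigma,\mu)$ is admissible, and $f$ induces a map $A^{\lambda}(\sigma,\mu)\to A$.
By Theorem \ref{thm:main}(3) this is a map of cleft objects, hence an isomorphism.

By \eqref{eq:line} and Lemma \ref{lem:lift}, an isomorphism $A^{\lambda}(\sigma',\mu')\to A^{\lambda}(\sigma,\mu)$ must have the form $\bar{g}\mapsto\eta(g)\bar{g}$, $x_{i}\mapsto x_{i}$.
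Such an assignment respects the defining relations exactly when \eqref{eq:equiv} holds, and it is then an isomorphism.
\end{proof}

Let $M$ be a $k$-module.
For a normalized group $2$-cocycle $s:\Gamma\times\Gamma\to M$, put $b_{s}(g,h)=s(g,h)-s(h,g)$.
Let $\mathcal{Z}$ be the module of pairs $(s,m)$, with $m\in M^{\Theta}$, such that
\begin{equation}\label{eq:admM}
(\chi_{i}\chi_{j}(g)-1)m_{ij}=\lambda_{ij}\bigl(b_{s}(g,g_{i})+b_{s}(g,g_{j})\bigr)\quad(g\in\Gamma,\ (i,j)\in\Theta).
\end{equation}
Let $\mathcal{B}\subset\mathcal{Z}$ consist of the pairs
\[ s(g,h)=t(g)+t(h)-t(gh),\qquad m_{ij}=-\lambda_{ij}(t(g_{i})+t(g_{j})), \]
where $t:\Gamma\to M$ is any map with $t(1)=0$.

\begin{theorem}\label{thm:H2}
Under (C), the assignment $(s,m)\mapsto A^{\lambda}(1+s,\lambda+m)$ and Lemma \ref{lem:aug} give a bijection $\mathcal{Z}/\mathcal{B}\simeq H^{2}(H^{\lambda},M)$.
\end{theorem}
\begin{proof}
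Our constructions commute with base extension, which preserves (C).
Run the preceding proof over $k_{M}$, starting from a section with $\varepsilon_{A}\phi=\varepsilon$.
Then $\varepsilon_{A}(\tilde{g})=1$.
Also $\varepsilon_{A}(\tilde{x}_{i})=q_{ii}\varepsilon_{A}(\tilde{x}_{i})$ by Lemma \ref{lem:lift}, so $\varepsilon_{A}(\tilde{x}_{i})=0$.
Now $\bar{g}\mapsto 1$, $x_{i}\mapsto 0$ defines an augmentation of $A^{\lambda}(\sigma,\mu)$ exactly when $\sigma=1+s$ and $\mu=\lambda+m$, with $s$ and $m$ valued in $M$.
For such pairs, \eqref{eq:adm} becomes \eqref{eq:admM}.
The isomorphism given by $\eta$ preserves augmentations exactly when $\eta=1+t$ with $t$ valued in $M$.
In that case \eqref{eq:equiv} says that the two pairs differ by the element of $\mathcal{B}$ attached to $t$.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Theorem 6.3]{M1}, $\mu_{ij}$ is required to be zero unless the bracket in \eqref{eq:adm} vanishes for all $g$.
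Over an integral domain this is the same as admissibility, but in general it is stronger.
Over a field, \cite[Theorem 6.4]{M1} adds to \eqref{eq:admM} the requirement that $b_{s}(g,g_{i})+b_{s}(g,g_{j})=0$ whenever $m_{ij}\neq 0$.
This is redundant if $\lambda_{ij}\neq 0$ for all $(i,j)\in\Theta$ with $\chi_{i}\chi_{j}=1$, as happens in both applications made there.
Example \ref{ex:counter} shows that each of the two restrictions can exclude actual objects.
\end{remark}

\section{Applications to $U_{q}$ and its Borel subalgebra}

From now on $k$ is a field.
Let $(a_{ij})_{1\leq i,j\leq n}$ be a generalized Cartan matrix, and let $d_{i}$ be positive integers with $d_{i}a_{ij}=d_{j}a_{ji}$.
Let $q\in k^{\times}$, put $q_{i}=q^{d_{i}}$, and assume that $\ord(q_{i}^{2})$ exceeds $1$ and all $-a_{ij}$ ($j\neq i$).
Let $\Gamma$ be a free abelian group of finite rank, with independent elements $g_{1},\dots,g_{n}$ and characters $\chi_{1},\dots,\chi_{n}$ such that $\chi_{j}(g_{i})=q^{d_{i}a_{ij}}$.
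In the notation of \cite[Sect.\ 7]{M1}, one takes $\Gamma=\{K^{h}\mid h\in\mathfrak{h}_{\mathbb{Z}}\}$, $g_{i}=K^{d_{i}\alpha_{i}^{\vee}}$ and $\chi_{i}(K^{h})=q^{\alpha_{i}(h)}$.
For $i\neq j$, put
\[ S_{ij}(X,Y;u)=\sum_{r=0}^{1-a_{ij}}(-u)^{r}\begin{bmatrix}1-a_{ij}\\ r\end{bmatrix}_{q_{i}}X^{1-a_{ij}-r}YX^{r}, \]
with the symmetric Gauss binomial coefficients.

The algebra $U_{q}$ is generated by $k\Gamma$ and elements $X_{i}^{\pm}$, subject to
\begin{gather}
gX_{i}^{\pm}g^{-1}=\chi_{i}(g)^{\pm 1}X_{i}^{\pm},\label{eq:U1}\\
[X_{i}^{+},X_{j}^{-}]=\delta_{ij}\frac{g_{i}-g_{i}^{-1}}{q_{i}-q_{i}^{-1}},\label{eq:U2}\\
S_{ij}(X_{i}^{\pm},X_{j}^{\pm};1)=0\quad(i\neq j).\label{eq:U3}
\end{gather}
The elements of $\Gamma$ are grouplike, and
\[ \Delta(X_{i}^{+})=X_{i}^{+}\otimes 1+g_{i}\otimes X_{i}^{+},\qquad\Delta(X_{i}^{-})=X_{i}^{-}\otimes g_{i}^{-1}+1\otimes X_{i}^{-}. \]
Replacing the right side of \eqref{eq:U2} by $0$ defines $(U_{q})^{0}$.
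Let $\Gamma'=\langle g_{1},\dots,g_{n}\rangle$.
The subalgebra $U_{q}'$ is generated by $\Gamma'$ and the $X_{i}^{\pm}$, and the Borel subalgebra $B_{q}$ by $\Gamma$ and the $X_{i}^{+}$.

Take $I_{1}=\{-1,\dots,-n\}$ and $I_{2}=\{1,\dots,n\}$, with
\[ g_{-i}=g_{i},\qquad\chi_{-i}=\chi_{i}^{-1},\qquad\lambda_{i,-j}=\frac{\delta_{ij}}{q_{i}-q_{i}^{-1}}. \]
Let $\ga_{1}$, $\ga_{2}$ be generated by the elements $S_{ij}(x_{-i},x_{-j};1)$, $S_{ij}(x_{i},x_{j};1)$, respectively.
These are the iterated braided commutators $(\ad_{c}\,x_{\pm i})^{1-a_{ij}}(x_{\pm j})$, which are primitive \cite[Lemma A.1]{AS1}.
Substitute $x_{i}=X_{i}^{+}$ and $x_{-i}=X_{i}^{-}\bar{g}_{i}$ in $F(\sigma)$, and define $u_{ij}$ by $\bar{g}_{j}\bar{g}_{i}=u_{ij}\bar{g}_{i}\bar{g}_{j}$.
Moving group elements to the right, and using $\chi_{j}(g_{i})=\chi_{i}(g_{j})$, we find
\begin{equation}\label{eq:subst}
\begin{aligned}
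z_{i,-j}&=[X_{i}^{+},X_{j}^{-}]\,\bar{g}_{j},\\
S_{ij}(x_{-i},x_{-j};1)&\in k^{\times}S_{ij}(X_{i}^{-},X_{j}^{-};u_{ij})\,\bar{g}_{i}^{\,1-a_{ij}}\bar{g}_{j}.
\end{aligned}
\end{equation}
For $\sigma=1$, this identifies $H^{\lambda}$ with $U_{q}$ and $H^{0}$ with $(U_{q})^{0}$.
Theorem \ref{thm:main} now gives the following, where $U_{q}$ is filtered by the number of factors $X_{i}^{\pm}$.

\begin{theorem}\label{thm:Uq}
Matching ordered products identifies the Hopf algebra $U_{q}$ with a cocycle deformation of $(U_{q})^{0}$.
The natural map $(U_{q})^{0}\to\gr U_{q}$ is an isomorphism of graded Hopf algebras.
\end{theorem}

Since the maps $e$ are bijective, $U_{q}'$ is the algebra $H^{\lambda}$ built on $\Gamma'$, and $B_{q}$ is the algebra $H^{0}$ built on the single block $I_{2}$.
In particular, $U_{q}'$ is presented by \eqref{eq:U1}--\eqref{eq:U3} with $g\in\Gamma'$.
By \eqref{eq:self}, condition (C) for either algebra amounts to
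\begin{enumerate}
\item[$(\mathrm{C}_{q})$] $\kappa_{ij}:=q^{2(d_{i}+d_{j}-d_{i}a_{ij})}\neq 1$ for all $i\neq j$.
\end{enumerate}

Let $Z\neq 0$ be a commutative algebra.
The central $H$-cleft extensions of $Z$ are the $H\otimes Z$-cleft objects over the ground ring $Z$; their isomorphism classes form the set $\ZCleft(H;Z)$.
Let $u=(u_{ij})$ be an $n\times n$ matrix over $Z$ with $u_{ii}=1=u_{ij}u_{ji}$, and put
\[ \mathcal{P}(u)=\{\mu\in Z^{n\times n}\mid\mu_{ij}(q^{d_{r}(a_{ri}-a_{rj})}-u_{ir}u_{jr})=0\ \text{for all}\ i,j,r\}. \]
The group $(Z^{\times})^{n}$ acts on $\mathcal{P}(u)$ by $\mu_{ij}\mapsto\mu_{ij}\omega_{i}\omega_{j}$.
For $\mu\in\mathcal{P}(u)$, let $A_{q}(u,\mu)$ be the $Z$-algebra with generators $\bar{g}_{i}^{\pm 1}$, $X_{i}^{\pm}$ and relations
\begin{gather*}
\bar{g}_{j}\bar{g}_{i}=u_{ij}\bar{g}_{i}\bar{g}_{j},\qquad\bar{g}_{i}X_{j}^{\pm}\bar{g}_{i}^{-1}=q_{i}^{\pm a_{ij}}X_{j}^{\pm},\\
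[X_{i}^{+},X_{j}^{-}]=\mu_{ij}\bar{g}_{i}-\delta_{ij}\frac{\bar{g}_{i}^{-1}}{q_{i}-q_{i}^{-1}},\\
S_{ij}(X_{i}^{+},X_{j}^{+};1)=0=S_{ij}(X_{i}^{-},X_{j}^{-};u_{ij})\quad(i\neq j).
\end{gather*}
Its $U_{q}'$-coaction is given by the formulas for $\Delta$, with bars in the second factor.

\begin{theorem}\label{thm:Uqcleft}
Assume $(\mathrm{C}_{q})$.

(1) The algebras $A_{q}(u,\mu)$ give a bijection
\[ \bigsqcup_{u}\mathcal{P}(u)/(Z^{\times})^{n}\simeq\ZCleft(U_{q}';Z). \]

(2) Restriction to $\Gamma$ gives a bijection $\ZCleft(B_{q};Z)\simeq H^{2}(\Gamma,Z^{\times})$, and a linear isomorphism $H^{2}(B_{q},M)\simeq H^{2}(\Gamma,M)$ for every trivial module $M$.
\end{theorem}
\begin{proof}
(1) Apply Theorem \ref{thm:class} over $Z$.
Since $\Gamma'$ is free abelian on the $g_{i}$, the classes in $H^{2}(\Gamma',Z^{\times})$ correspond bijectively to their commutator matrices $u$.
Fix one $\sigma$ for each $u$, and write $\mu_{ij}$ for $\mu_{i,-j}$.
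Admissibility is a condition on the conjugation action of $\Gamma'$, so it can be tested on the generators $g_{r}$.
There it says that $\mu\in\mathcal{P}(u)$.
The maps $\eta$ in \eqref{eq:equiv} which leave $\sigma$ unchanged are the homomorphisms $\Gamma'\to Z^{\times}$, and these produce the stated action of $(Z^{\times})^{n}$.
Finally, $A^{\lambda}(\sigma,\mu)=A_{q}(u,\mu)$ by \eqref{eq:subst}.

(2) This is the case $\Theta=\emptyset$ of Theorems \ref{thm:class} and \ref{thm:H2}.
\end{proof}

\begin{example}\label{ex:counter}
Let $n=2$, and assume $(\mathrm{C}_{q})$.
Take $Z=k\times k$, $u_{12}=(1,q_{1})$ and $\mu_{11}=(1,0)$, with all other $\mu_{ij}$ zero.
Then $\mu_{11}(1-u_{12}^{2})=0$, so $\mu\in\mathcal{P}(u)$.
Indeed, $A_{q}(u,\mu)$ is just the direct product of two cleft objects over $k$.
But $u_{12}^{2}\neq 1$, so \cite[Theorems 6.3, 7.14]{M1} allow only $\mu_{11}=0$ for this $u$.
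Both $u$ and the vanishing of $\mu_{11}$ are isomorphism invariants, so this object is missing from those lists.
According to \cite[Remark 7.15]{M1}, G\"unther had allowed such additional parameters in finite type; the example shows that they do occur.

Similarly, take $H^{0}$ built on $\Gamma'$, with $\ch k\neq 2$ and $M=k$.
Choose $s$ with $b_{s}(g_{2},g_{1})=1$, and let $m_{1,-1}=1$ be the only non-zero entry of $m$.
Then $(s,m)\in\mathcal{Z}$.
Since $\lambda=0$, adding an element of $\mathcal{B}$ changes neither $b_{s}$ nor $m$.
By Remark \ref{rem:compare}, this class is missing from \cite[Theorem 6.4]{M1}.
\end{example}

The proof of the last theorem uses only the presentation of $U_{q}'$.

\begin{theorem}\label{thm:Whitehead}
If $(\mathrm{C}_{q})$ holds and $\ch k\neq 2$, then $H^{2}(U_{q}',M)=0$ for every trivial module $M$.
\end{theorem}
\begin{proof}
By Hochschild's description of $H^{2}$ \cite[Theorem 9.3.1]{W}, we must split every algebra extension $0\to M\to P\to U_{q}'\to 0$ in which $pm=mp=\varepsilon(p)m$ for $p\in P$, $m\in M$.
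The ideal $M$ is central and has square zero.
So every lift of $g\in\Gamma'$ is a unit, and conjugation by it depends only on $g$.
This defines an action of $\Gamma'$ on $P$, which is trivial on $M$.

Choose a lift $p$ of $X_{i}^{\pm}$, and put
\[ Y_{i}^{\pm}=\frac{g_{i}\cdot p-p}{q_{i}^{\pm 2}-1}. \]
This is again a lift of $X_{i}^{\pm}$, and it does not depend on $p$.
Computing it from the lift $\chi_{i}(g)^{\mp 1}g\cdot p$, we get $g\cdot Y_{i}^{\pm}=\chi_{i}(g)^{\pm 1}Y_{i}^{\pm}$.

For $i\neq j$, the elements $S_{ij}(Y_{i}^{\pm},Y_{j}^{\pm};1)$ and $[Y_{i}^{+},Y_{j}^{-}]$ lie in $M$, so they are $\Gamma'$-invariant.
But $g_{i}^{1-a_{ij}}g_{j}$ multiplies the first by $\kappa_{ij}^{\pm 1}$, and $g_{i}g_{j}^{-1}$ multiplies the second by $\kappa_{ij}$.
By $(\mathrm{C}_{q})$, both vanish.

The element $c_{i}=(q_{i}-q_{i}^{-1})[Y_{i}^{+},Y_{i}^{-}]$ is an invariant lift of $g_{i}-g_{i}^{-1}$.
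Let $K_{i}$ be a lift of $g_{i}$.
For $m\in M$ we have $(K_{i}+m)^{-1}=K_{i}^{-1}-m$, so adding $m$ to $K_{i}$ adds $2m$ to $K_{i}-K_{i}^{-1}$.
Hence exactly one lift $K_{i}$ satisfies $K_{i}-K_{i}^{-1}=c_{i}$.
By uniqueness this lift is $\Gamma'$-invariant, which means that the $K_{i}$ commute with each other.

The elements $K_{i}^{\pm 1}$, $Y_{i}^{\pm}$ thus satisfy all defining relations of $U_{q}'$, and the extension splits.
\end{proof}

\end{document}
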